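\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\gg{\mathfrak g}
\def\kk{\mathfrak k}
\def\pp{\mathfrak p}
\def\ab{\mathfrak a}
\def\xx{\mathsf x}
\let\mc\mathcal
\let\om\omega
\let\Om\Omega
\let\La\Lambda
\let\al\alpha
\let\gm\gamma
\let\eps\varepsilon
\let\phi\varphi
\let\der\partial
\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Generic flat tori and $S^{2n-1}$]{Quasi-momenta of closed curved flats, and non-existence of analytic isometric immersions of generic flat $n$-tori in $S^{2n-1}$}
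\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study which flat $n$-tori can be isometrically immersed in a round sphere of dimension $2n-1$, the least dimension allowed by the local theory. For $n=2$ all of them can, even analytically, by a theorem of U.\,Pinkall. We prove that this fails for every $n\geq3$: almost no flat $n$-torus has a real analytic isometric immersion in a $(2n-1)$-sphere of any radius. The irreducible tori which do have one form a set of Hausdorff dimension at most $2n$, in a space of dimension $\frac12n(n+1)$. We also show that at most $2n-1$ moduli of the metric can vary in a smooth family of $C^\infty$ immersions. The proof combines a cohomological constraint on deformations, an analysis of the resonances of the quasi-momenta, and a quantitative Sard argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

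\noindent{\bf Flat tori in spheres. }Let $\T=\R^n/\Z^n$, with coordinates $t=(t^1,\dots,t^n)$, and let $\mc P_n$ be the cone of positive definite symmetric $n\times n$ matrices. This paper is concerned with the matrices $G\in\mc P_n$ for which the system
\begin{equation}\label{main}
\frac{\der f}{\der t^j}\cdot\frac{\der f}{\der t^l}=G_{jl},\quad j,l=1,\dots,n,\qquad\qquad |f|={\rm const.},
\end{equation}
has a solution $f\colon\T\to\R^{2n}$. A solution is an isometric immersion of the flat torus $(\T,G)$ in a round sphere of dimension $2n-1$, whose radius is not prescribed. By a theorem of \'E.\,Cartan \cite{Car19,Moo72}, no open piece of Euclidean $n$-space can be isometrically immersed in a sphere of lower dimension.

The classification of the solutions for $n=2$ was proposed by S.-T.\,Yau \cite{Yau75}, and carried out by Y.\,Kitagawa \cite{Kit88} and J.\,Weiner \cite{Wei91}. U.\,Pinkall \cite{Pin85} had already proved that {\it every} flat $2$-torus occurs. After rescaling, it is the preimage of a closed curve under the Hopf map $S^3\to S^2$, and this surface can be taken algebraic.

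The question addressed here is whether Pinkall's theorem persists for $n\geq3$. No open set of metrics can be excluded. Indeed, if $k_1,\dots,k_n\in\Z^n$ are independent and $p_1,\dots,p_n>0$, then
\[
f(t)=\frac1{2\pi}\big(p_1e^{2\pi ik_1\cdot t},\dots,p_ne^{2\pi ik_n\cdot t}\big)\in\C^n
\]
solves \eqref{main} with $G=\sum_jp_j^2k_jk_j^T$, and every rational $G$ has this form. Products of Pinkall's tori and circles give families with $\lfloor 3n/2\rfloor$ moduli. We know of no earlier result excluding any flat torus.

\vskip2mm
\noindent{\bf Curved flats. }Locally, \eqref{main} is equivalent to the {\it generalized wave equation} of K.\,Tenenblat \cite{Ten85}, an integrable system which was treated by inverse scattering in \cite{ABT86}. D.\,Ferus and F.\,Pedit \cite{FP96a,FP96b} interpreted isometric immersions of space forms in terms of {\it curved flats} in symmetric spaces, that is, of pencils of flat connections $d+\zeta\om$ with $\zeta\in\C$. See also \cite{Bra07,DT19}. These methods give many solutions on $\R^n$. For a solution on $\T$ one needs in addition that $\om$ is periodic, and that the holonomy of the pencil is trivial at $\zeta=1$. We show that these closing conditions restrict the metric.

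\vskip2mm
\noindent{\bf Results. }Denote by $\mc I_n\subseteq\mc P_n$ the set of all $G$ for which \eqref{main} has a real analytic solution. We call $G$ {\it reducible} if $\R^n$ is the $G$-orthogonal sum of two non-zero rational subspaces, and {\it irreducible} otherwise.

\begin{thm}[Cf.\ Theorem \ref{thmain} and Corollary \ref{cormain}]\label{th1}
For $n\geq3$ the set $\mc I_n$ has Lebesgue measure zero. Thus almost no flat $n$-torus has a real analytic isometric immersion in a round sphere of dimension $2n-1$. Moreover, the irreducible elements of $\mc I_n$ form a set of Hausdorff dimension at most $2n$.
\end{thm}

The first step of the proof needs no analyticity.

\begin{thm}[Cf.\ Section \ref{secdef}]\label{th2}
Let $(f_s,G_s)$ be a smooth family of $C^\infty$ solutions of \eqref{main}, parametrized by a manifold. Then the map $s\mapsto G_s$ has rank at most $2n-1$ at every point.
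\end{thm}

Notice that $2n-1=\dim\mc P_n$ for $n=2$, whereas $2n-1<\dim\mc P_n$ for $n\geq3$.

\begin{rem}
Theorem \ref{th1} answers the question in the analytic category, to which Pinkall's tori belong. For an individual immersion which is only $C^\infty$ we do not settle it.
\end{rem}

\noindent{\bf Resonances and critical values. }Theorem \ref{th1} is not a formal consequence of Theorem \ref{th2}. The solutions of \eqref{main} do not form a finite dimensional space, and Sard's theorem is false in infinite dimension \cite{Kup65}.

With a solution we associate formal series in $\zeta^{-1}$, its {\it quasi-momenta}, and we distinguish two cases. If the series satisfy a certain resonance relation to all orders, analyticity makes the relation exact. The spectral curve, defined as in N.\,Hitchin's work on harmonic tori \cite{Hit90}, is then disconnected, and $G$ is reducible.

If there is no resonance, the linearized equations on trigonometric polynomials of degree $L$ are nearly degenerate in only $O(\log L)$ directions. This follows from V.\,Jarn\'ik's argument on lattice points and convex curves \cite{Jar26}. With so few directions we can use Y.\,Yomdin's method of bounding critical values by semialgebraic approximation \cite{YC04}.

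\vskip2mm
\noindent{\bf Structure of the paper. }Section \ref{sec2} replaces immersions by closed frames, and contains the proof of Theorem \ref{th2}. Section \ref{sec3} introduces the quasi-momenta and deals with the resonant case. The linearized equations at a non-resonant frame are estimated in Section \ref{sec4}, and Theorem \ref{th1} is proved in Section \ref{sec5}. Two technical statements are proved in Appendices \ref{appA} and \ref{appB}.

\section{Closed frames and their deformations}\label{sec2}

\subsection{Notations}
Set $\gg=\mathfrak{so}(2n)$, $K=O(n)\times O(n)$, and $\langle X,Y\rangle=-\frac12{\rm tr}(XY)$. We have $\gg=\kk\oplus\pp$, where $\kk$ is the Lie algebra of $K$, and $\pp$ consists of the matrices
\[
[Z]=\begin{pmatrix}0&Z\\-Z^T&0\end{pmatrix},\qquad Z\in M_n(\R).
\]
Let $\ab\subseteq\pp$ be the subspace with $Z$ diagonal, and let $a_1,\dots,a_n$ be its standard basis. We use the following facts on real Grassmannians \cite[Ch.\,V]{Hel78}. Every $n$-dimensional abelian subspace of $\pp$ is $K$-conjugate to $\ab$, and the normalizer of $\ab$ in $K$ is finite. If $Z$ is instead of size $n\times m$, with $m\leq n$, then abelian subspaces have dimension at most $m$.

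Let $e_1,\dots,e_{2n}$ be the standard basis of $\R^{2n}$. Put $e=e_{2n}$ and $\eps_{\pm j}=e_j\pm ie_{n+j}$. The indices $a,b$ run over $\pm1,\dots,\pm n$. If $X=\sum_jx_ja_j$ and $x_{-j}:=-x_j$, then
\[
X\eps_a=ix_a\eps_a,\qquad [X,E_{ab}]=i(x_a+x_b)E_{ab},\qquad\text{where }E_{ab}:=\eps_a\eps_b^T-\eps_b\eps_a^T.
\]
The root vectors $E_{ab}$ with $a\neq\pm b$ span the orthogonal complement of $\ab_\C$ in $\gg_\C$.

For $\gg$-valued $1$-forms we write $[\om\wedge\eta](\xi,\xi')=[\om(\xi),\eta(\xi')]-[\om(\xi'),\eta(\xi)]$, and we define $\langle\om\wedge\eta\rangle$ likewise. The {\it mean} $\bar\sigma$ of a form $\sigma$ on $\T$ is the constant form obtained by averaging its coefficients. On closed forms the mean represents the cohomology class, so it commutes with wedge products.

For a constant $\pp$-valued $1$-form $\Om$, let $G(\Om)$ be the quadratic form $\xi\mapsto|\Om(\xi)e|^2$. We call $\Om$ {\it regular} if $[\Om\wedge\Om]=0$ and $G(\Om)$ is positive definite. In this case $\Om$ is $K$-conjugate to $\sum_jy_ja_j$, for a basis $y_1,\dots,y_n$ of $(\R^n)^*$. If the conjugation sends $e$ to $(0,p)$, then
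\begin{equation}\label{Gy}
G(\Om)=\sum_jp_j^2\,y_j^2 .
\end{equation}

\subsection{From immersions to closed frames}

\begin{defn}
A {\it closed frame} is a smooth map $F\colon\T\to O(2n)$ such that $\om:=F^TdF$ is $\pp$-valued, $\om e$ has constant coefficients, and $G(\bar\om)$ is positive definite.
\end{defn}

The $\pp$- and $\kk$-components of the Maurer--Cartan equation are
\begin{equation}\label{cf}
d\om=0,\qquad[\om\wedge\om]=0.
\end{equation}
Hence $\bar\om$ is regular, and $\nabla^\zeta=d+\zeta\om$ is flat for all $\zeta\in\C$.

\begin{prop}\label{propframe}
Let $(f,G)$ be a smooth solution of \eqref{main} with $|f|=r$. There is a closed frame with $f=rFe$ and $G=G(r\bar\om)$. It is analytic if $f$ is, and locally it can be chosen to depend smoothly on parameters.
\end{prop}

\proof
We may assume $r=1$. Cartan's theorem on exteriorly orthogonal forms implies that a flat $n$-dimensional submanifold of $S^{2n-1}$ has flat normal bundle \cite{Moo72}, \cite[Ch.\,5]{DT19}. On the universal cover, let the columns of $F$ be a parallel orthonormal tangent frame, followed by a parallel orthonormal normal frame whose last vector is $f$. Then $\om=[Z]$ is $\pp$-valued, it satisfies \eqref{cf}, and $\om e$ is constant with $|\om e|^2=G$. The tangent frame is periodic. It remains to prove that the normal holonomy is trivial.

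Choose the normal frame so that its last $m$ vectors span the fixed space of the holonomy, and split the columns of $Z$ accordingly as $(Z_1,Z_2)$. The closed form $Z_1$ transforms under $\Z^n$ by a sum of non-trivial unitary characters. By Fourier expansion, $Z_1=dY$ for a function $Y$ transforming in the same way. The form $YZ_1^T$ is periodic, and \eqref{cf} gives
\[
Z_2\wedge Z_2^T=-Z_1\wedge Z_1^T=-d(YZ_1^T),\qquad Z_2^T\wedge Z_2=0 .
\]
Since $Z_2$ is closed and periodic, taking means shows that the values of $\bar Z_2$ form an abelian space of $n\times m$ matrices. This space has dimension $n$, because the last column of $\bar Z_2$ represents $\om e$. Therefore $m=n$.
\endproof

\subsection{Deformations}\label{secdef}
Let $F$ be a closed frame, and let $D=d+[\om,\cdot\,]$ be the associated flat connection on $\gg$. The velocity of a curve of closed frames through $F$ has the form $F\phi$, with $\phi\colon\T\to\gg$. The velocity of $\om$ is then $\eta=D\phi$, and it is $\pp$-valued.

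\begin{lem}\label{lemAB}
If $\eta=D\phi$ and $\eta'=D\phi'$ are $\pp$-valued, then
\[
[\bar\om\wedge\bar\eta]=0,\qquad\langle\bar\om\wedge\bar\eta\rangle=0,\qquad\langle\bar\eta\wedge\bar\eta'\rangle=0 .
\]
\end{lem}

\proof
The two components of $D\eta=0$ are $d\eta=0$ and $[\om\wedge\eta]=0$, and the same holds for $\eta'$. We also have $D\om=0$ by \eqref{cf}. Consequently $\langle\eta\wedge\om\rangle=d\langle\phi,\om\rangle$ and $\langle\eta\wedge\eta'\rangle=d\langle\phi,\eta'\rangle$. As $\om,\eta,\eta'$ are closed, it suffices to take means.
\endproof

\begin{rem}
The class of $\langle\eta\wedge\eta'\rangle$ is the pairing of M.\,Atiyah and R.\,Bott \cite{AB83} on deformations of a flat connection. It vanishes because the holonomy at $\zeta=1$ stays trivial, and we evaluate it at $\zeta=0$.
\end{rem}

\begin{lem}\label{lemlin}
Let $\Om$ be regular, and let $V$ be a vector space of constant $\pp$-valued $1$-forms such that
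\begin{equation}\label{iso}
[\Om\wedge H]=0,\qquad\langle\Om\wedge H\rangle=0,\qquad\langle H\wedge H'\rangle=0,\qquad H,H'\in V.
\end{equation}
Then the image of $V$ under the differential $dG_\Om$ has dimension at most $2n-1$.
\end{lem}

\proof
After conjugation, $\Om=\sum_jy_ja_j$ and $e$ is replaced by $(0,p)$. Write $H=\sum_jh_ja_j+H^\perp$, with $H^\perp$ orthogonal to $\ab$, and $h_j=\sum_lS_{jl}y_l$.

By the first equation of \eqref{iso}, the $E_{ab}$-component of $H^\perp$ is a multiple of $y_a+y_b$. This has two consequences. First, $H^\perp=[X,\Om]$ for some $X\in\kk$. Second, $\langle H^\perp\wedge H'^\perp\rangle=0$, since $E_{ab}$ pairs only with the opposite root vector. The other two equations thus become
\[
\sum_jy_j\wedge h_j=0,\qquad\sum_jh_j\wedge h_j'=0 .
\]
The first says that $S$ is symmetric, and the second then says that $SS'=S'S$. So the matrices $S$ and the identity span a space of dimension at most $n$.

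Let $\Delta$ be the $n$-dimensional span of $y_1^2,\dots,y_n^2$. By \eqref{Gy} we have $dG_\Om([X,\Om])\in\Delta$, so that
\[
dG_\Om(H)\equiv2\sum_{j,l}p_j^2S_{jl}\,y_jy_l\mod\Delta .
\]
The right hand side lies in $\Delta$ when $S$ is the identity. The image therefore has dimension at most $n+(n-1)$.
\endproof

\proof[Proof of Theorem \ref{th2}]
By Proposition \ref{propframe}, locally $G_s=G(\Om_s)$ with $\Om_s=r_s\bar\om_s$. The derivatives of $\Om_s$ have the form $H=r\bar\eta+\dot r\bar\om$. They satisfy \eqref{iso} by Lemma \ref{lemAB}, and Lemma \ref{lemlin} applies.
\endproof

\section{Quasi-momenta and resonant frames}\label{sec3}

\subsection{Canonical coordinates}\label{seccan}
Let $F$ be an analytic closed frame. At each point, the image of $\om$ is an $n$-dimensional abelian subspace of $\pp$. The normalizer of $\ab$ is finite. Hence, after replacing $F(t)$ by $F(Nt)$ for some integer $N\geq1$, there is an analytic map $\kappa\colon\T\to K$ with
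\[
\Ad(\kappa^{-1})\,\om=\xx=\sum_jx_ja_j ,
\]
where $x_1,\dots,x_n$ are pointwise independent $1$-forms. We then say that $F$ is {\it adapted}. The replacement multiplies $G(\bar\om)$ by $N^2$. So every element of $\mc I_n$ equals $G(r\bar\om)$ for an adapted frame and some $r>0$.

Put $A=\kappa^{-1}d\kappa$. In the gauge $\kappa$ we have $\nabla^\zeta=d+A+\zeta\xx$, and $d\om=0$ reads $d\xx+[A\wedge\xx]=0$. Since $[\kk,\ab]$ is orthogonal to $\ab$, the forms $x_j$ are closed. Their primitives give an isometry from the universal cover of $(\T,\sum_jx_j^2)$ to $\R^n$. After a linear change they give analytic coordinates on $\T$, with the same period lattice $\Z^n$, in which the $x_j$ are constant. We call these coordinates {\it canonical}.

\subsection{Formal and analytic quasi-momenta}
For each $a$, consider the equation
\begin{equation}\label{eig}
\nabla^\zeta r_a=(i\zeta x_a+\rho_a)\,r_a,\qquad r_a=\eps_a+\sum_{b\neq a}z^b\eps_b ,
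\end{equation}
whose unknowns are the functions $z^b$ and the $1$-form $\rho_a$ on $\T$. By flatness $\rho_a$ is closed. The covector $\La_a=i\zeta x_a+\bar\rho_a$ is called a {\it quasi-momentum}.

\begin{prop}\label{propqm}
Let $F$ be adapted.
\begin{enumerate}
\item Equation \eqref{eig} has a unique formal solution in which $z^b$ and $\rho_a$ are power series in $\zeta^{-1}$ without constant term. Denote its quasi-momentum by $\widehat\La_a$.
\item For $C_0$ large, it has solutions on the half-planes $\Pi_\pm=\{\pm\im\zeta>C_0\}$ which are holomorphic in $\zeta$, with $z^b,\rho_a=O(1/|\im\zeta|)$. Denote their quasi-momenta by $\La_a(\zeta)$.
\item If $(x_a+x_b)\wedge(\widehat\La_a+\widehat\La_b)=0$, then $(x_a+x_b)\wedge(\La_a+\La_b)=0$ on $\Pi_\pm$.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{appA}.

\begin{defn}
An adapted frame is {\it resonant} if $(x_a+x_b)\wedge(\widehat\La_a+\widehat\La_b)=0$ for some $a\neq\pm b$.
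\end{defn}

\subsection{Splitting of the spectral curve}

\begin{thm}\label{thsplit}
If $n\geq3$ and $F$ is resonant, then $G(\bar\om)$ is reducible.
\end{thm}

\proof
{\bf Step 1: the spectral curve. }Let $M_\gm(\zeta)$, for $\gm\in\Z^n$, be the holonomy matrices of $d+\zeta\om$. They are entire in $\zeta$, they commute, and they are complex orthogonal. Since $\om$ is real and skew-symmetric, $\|M_\gm(\zeta)\|\leq e^{C|\gm||\im\zeta|}$. We have $M_\gm={\bf 1}$ at $\zeta=0$. The same holds at $\zeta=1$, where $F^T$ is a periodic fundamental solution, and at $\zeta=-1$, by conjugation with ${\rm diag}({\bf1}_n,-{\bf1}_n)$.

Increase $C_0$ if necessary. On $\Pi_\pm$ the vectors $r_a$ form a basis, and the joint eigenvalues of the holonomy are the characters $\chi_a=e^{-\La_a}$. If the numbers $x_a(\gm)$ are pairwise distinct, then $M_\gm$ has simple spectrum there. The normalization of its characteristic curve is a branched covering $\Sigma\to\C$ of degree $2n$, possibly disconnected. The joint eigenvalues define a holomorphic map $\chi\colon\Sigma\to{\rm Hom}(\Z^n,\C^*)$.

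Over $\Pi_\pm$ the sheets are labelled by $a$, and $\chi_{-a}=\chi_a^{-1}$ by orthogonality. Both $d\La:=-d\chi/\chi$ and $\re\La:=-\log|\chi|$ are single-valued on $\Sigma$, and
\begin{equation}\label{rebound}
|\re\La|\leq C|\im\zeta| .
\end{equation}

{\bf Step 2: disconnectedness. }Let $(a,b)$ be a resonant pair, and set $\al=x_a+x_b$. By Proposition \ref{propqm}(3), we have $\al\wedge\der_\zeta(\La_a+\La_b)=0$ on $\Pi_+$. Continue the two sheets along a path which avoids the branch points and ends in $\Pi_+$ or $\Pi_-$. We reach distinct sheets $a',b'$ satisfying the same relation. Moreover $a'\neq-b'$, because $\chi_a\chi_b$ is not identically $1$. Letting $|\im\zeta|\to\infty$ gives $\al\wedge(x_{a'}+x_{b'})=0$, so $\{a',b'\}=\pm\{a,b\}$.

Thus continuation preserves the set $J_1=\{\pm a,\pm b\}$. It also preserves the complement $J_2$, which is non-empty since $n\geq3$. We obtain a decomposition $\Sigma=\Sigma_1\sqcup\Sigma_2$, where $\Sigma_l$ consists of the sheets in $J_l$ over both half-planes. Let $U_l$ be the span of the covectors $x_c$ with $c\in J_l$. Then $(\R^n)^*=U_1\oplus U_2$.

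{\bf Step 3: orthogonality. }Let $\xi\in\R^n$ be annihilated by $U_l$. The maximum of $|\re\La(\xi)|$ over the fibres of $\Sigma_l\to\C$ is a continuous subharmonic function on $\C$. It is bounded on $\Pi_\pm$ by Proposition \ref{propqm}(2), and on the remaining strip by \eqref{rebound}. Hence it is constant, and it is zero by \eqref{rebound}. So on $\Sigma_l$ the covector $\re\La$ belongs to $U_l$, and $d\La$ has values in $U_l\otimes\C$.

As $\zeta\to0$, the commuting matrices $({\bf1}-M_\gm(\zeta))/\zeta$ converge to $\bar\om(\gm)$. Their joint eigenvalues therefore converge to $\pm iy_j$, where the $y_j$ are as in \eqref{Gy} for $\Om=\bar\om$. Taking $\zeta=i\tau$ with $\tau$ real, we see that each $y_j$ is a limit of covectors $\tau^{-1}\re\La$. It thus lies in $U_1$ or in $U_2$. By \eqref{Gy}, the annihilators of $U_1$ and $U_2$ are $G(\bar\om)$-orthogonal.

{\bf Step 4: rationality. }Consider the paths in $\Sigma_l$ whose endpoints lie over $\{0,1,-1\}$. Since $\chi=1$ at these points, the integrals of $d\La/2\pi i$ along the paths are integer covectors. They span a rational subspace $U'\subseteq U_l$.

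Let $\xi\in\R^n$ be annihilated by $U'$. Then $d\La(\xi)$ has a single-valued primitive $h$ on $\Sigma_l$ which vanishes at all points over $\{0,1,-1\}$, and $\re h=\re\La(\xi)$. The sum $q(\zeta)$ of the values of $h^2$ on the fibre over $\zeta$ is entire. By \eqref{rebound} we have $\re q\leq C|\zeta|^2$, so $q$ is a polynomial of degree at most $2$. It has three zeros, hence it vanishes. On the other hand, on $\Pi_+$ we have
\[
q(\zeta)=-\zeta^2\sum_{c\in J_l}x_c(\xi)^2+O(|\zeta|).
\]
So $\xi$ is annihilated by $U_l$. This shows that $U_l=U'$ is rational.
\endproof

\section{The linearized equations at a non-resonant frame}\label{sec4}

In this section $F$ is an adapted non-resonant frame, and constants may depend on $F$. We write $\|\cdot\|$ for the $L^2$ norm, and $\|\cdot\|_k$ for the Sobolev norm of order $k$.

\subsection{The main estimate}

\begin{prop}\label{propest}
There is a constant $C$ with the following property. For each $L\geq2$, the space of smooth $\pp$-valued $1$-forms has a subspace of codimension at most $C\log L$ on which
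\[
\|\eta\|\leq L^C\mc R+CL^{-1}\|\eta\|_1,\qquad \mc R:=\|d\eta\|+\|[\om\wedge\eta]\|+\|\eta e\| .
\]
\end{prop}

\proof
We use the gauge $\kappa$ and canonical coordinates, which changes all norms by bounded factors. Means and Fourier coefficients refer to these coordinates, and frequencies $\nu$ lie in $2\pi\Z^n$. Write $\kappa^{-1}e=(0,p)$. In this gauge the forms $d\eta+[A\wedge\eta]$, $[\xx\wedge\eta]$ and $\eta\cdot(0,p)$ have norm $O(\mc R)$.

\vskip1mm
{\bf Step 1: reduction to scalar functions. }Fix $a\neq\pm b$, and put
\[
\al=x_a+x_b,\qquad\widehat\La_a+\widehat\La_b=i\zeta\al+\sum_{l\geq1}c_l\zeta^{-l}.
\]
By non-resonance there is a least $m\geq1$ with $\al\wedge c_m\neq0$. Choose $\gm,\gm'\in\Z^n$ with $\al(\gm)\neq0$ and $(\al\wedge c_m)(\gm,\gm')\neq0$. Define $\eta_\al=\langle E_{ab},\eta\rangle$ and $u_\al=\eta_\al(\gm)/\al(\gm)$. Since $\|\al\wedge\eta_\al\|=O(\mc R)$, we have
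\begin{equation}\label{ua}
\|\eta_\al-u_\al\al\|\leq C\mc R,\qquad\|d\eta_\al\|\leq C(\|\eta\|+\mc R).
\end{equation}
No entry of $p$ vanishes anywhere, since $\om e$ is injective. So the $\ab$-component of $\eta$ is controlled by the root components and by $\eta\cdot(0,p)$. This gives
\begin{equation}\label{red}
\|\eta\|\leq C\sum_\al\|u_\al\|+C\mc R .
\end{equation}

{\bf Step 2: frequencies far from $\R\al$. }Let $R\geq1$. From \eqref{ua} and Parseval's identity we obtain
\begin{equation}\label{far}
\Big(\sum_{|\nu\wedge\al|\geq R\ \text{ or }\ |\nu|>L}|\hat u_\al(\nu)|^2\Big)^{1/2}\leq\frac CR\big(\|\eta\|+L\mc R\big)+\frac CL\|\eta\|_1 ,
\end{equation}
with $C$ independent of $R$ and $L$.

\vskip1mm
{\bf Step 3: frequencies in the tube $|\nu\wedge\al|<R$. }Let $r_a,r_b$ be the formal solutions of \eqref{eig}. Write $\rho_a+\rho_b=\bar\rho_a+\bar\rho_b+d\psi$, where $\psi$ is a series in $\zeta^{-1}$ without constant term. Put $M=m+4$. Let $W$ and $\La$ be the truncations after the term $\zeta^{-M}$ of the series $e^{-\psi}(r_ar_b^T-r_br_a^T)$ and $\widehat\La_a+\widehat\La_b$. For large $|\zeta|$, uniformly on $\T$,
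\[
W=E_{ab}+O(\zeta^{-1}),\qquad dW+[A+\zeta\xx,W]=\La\,W+O(\zeta^{-M}).
\]
Set $\sigma=e^{-i\nu}\langle W,\eta\rangle$, where $e^{-i\nu}$ denotes the character of frequency $-\nu$. The mean of $d\sigma$ is zero, so
\begin{equation}\label{wedge}
|(\La-i\nu)\wedge\bar\sigma|\leq C|\zeta|\,\mc R+C|\zeta|^{-M}\|\eta\| .
\end{equation}

For large $|y|$ the equation $\La(\zeta)(\gm)=iy$ has a unique large solution $\zeta(y)$, and $\zeta(y)\sim y/\al(\gm)$. The function $g(y)=-i\La(\zeta(y))(\gm')$ is meromorphic at infinity. By the choice of $m$, $\gm$ and $\gm'$,
\begin{equation}\label{gy}
g(y)=\frac{\al(\gm')}{\al(\gm)}\,y+c\,y^{-m}+O(y^{-m-1}),\qquad c\neq0 .
\end{equation}
Call a large $y\in2\pi\Z$ {\it exceptional} if ${\rm dist}(g(y),2\pi\Z)\leq|y|^{-m-3}$.

Let $\nu$ be a large frequency in the tube, and put $y=\nu(\gm)$ and $\zeta=\zeta(y)$. The numbers $|\nu|,|y|,|\zeta|$ are comparable. Assume that $y$ is not exceptional. The covector $\La-i\nu$ vanishes on $\gm$, and its value on $\gm'$ has modulus at least $|y|^{-m-3}$. Evaluate \eqref{wedge} on $(\gm,\gm')$, and use
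\[
\bar\sigma(\gm)=\al(\gm)\,\hat u_\al(\nu)+O(|\nu|^{-1}\|\eta\|).
\]
We find
\begin{equation}\label{near}
|\hat u_\al(\nu)|\leq C|\nu|^{-1}\|\eta\|+C|\nu|^{m+4}\mc R .
\end{equation}

{\bf Step 4: the number of exceptional values. }Let $y_1<y_2<y_3$ be exceptional values in $[Y,2Y]$, or in $[-2Y,-Y]$, with $Y$ large. Choose $w_j\in2\pi\Z$ nearest to $g(y_j)$. Put $h=y_3-y_1$ and $v=\prod_{j<l}(y_l-y_j)$, so that $h\leq v\leq h^3$. The determinant with rows $(1,y_j,w_j)$ belongs to $4\pi^2\Z$, and it equals
\[
v\cdot g[y_1,y_2,y_3]+O(hY^{-m-3}).
\]
The divided difference $g[y_1,y_2,y_3]$ is an average of $g''/2$. By \eqref{gy} its modulus is comparable to $Y^{-m-2}$. So the determinant is non-zero, with modulus comparable to $vY^{-m-2}$. It follows that $h^3\geq Y^{m+2}/C\geq Y^3/C$.

Each dyadic interval therefore contains a bounded number of exceptional values. For fixed $R$, each $y$ comes from a bounded number of frequencies in the tube. Hence $O(\log L)$ frequencies of the tube with $|\nu|\leq L$ have $\nu(\gm)$ exceptional.

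\vskip1mm
{\bf Step 5: conclusion. }For every $\al$, impose $\hat u_\al(\nu)=0$ at these frequencies, and at all frequencies with $|\nu|\leq\nu_0$. The sum of $|\nu|^{-2}$ over the non-zero frequencies of a tube converges. Choose first $R$, and then $\nu_0$, large and independent of $L$. When we insert \eqref{far} and \eqref{near} in \eqref{red}, the total coefficient of $\|\eta\|$ on the right is then at most $\frac12$. The estimate follows.
\endproof

\subsection{The equations for the frame}
For an arbitrary smooth map $P\colon\T\to M_{2n}(\R)$, let $\om_P$ be the orthogonal projection of $P^TdP$ on $\pp$. Define
\[
\mc E(P)=\big(P^TP-{\bf1},\ \ (P^TdP)_\kk,\ \ \om_Pe-\bar\om_Pe\big).
\]
This is a polynomial map of degree $2$, and it vanishes on closed frames. We measure its values in the norm $\|\cdot\|_2$. Let $\mc H_L$ be the space of $M_{2n}(\R)$-valued trigonometric polynomials of degree at most $L$ in the original coordinates $t$, with the $L^2$ norm.

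\begin{cor}\label{corest}
There is a constant $C$ such that, for every $L\geq C$, the space $\mc H_L$ has a subspace of codimension at most $C\log L$ on which $\|\Phi\|\leq L^C\|d\mc E_F(\Phi)\|_2$.
\end{cor}

\proof
Put $\mc R'=\|d\mc E_F(\Phi)\|_2$. Let $\phi$ be the skew-symmetric part of $F^T\Phi$, and let $\eta$ be the derivative of $\om_P$ at $F$ in the direction $\Phi$. The first two components of $\mc E$ give
\[
\|F^T\Phi-\phi\|_2\leq C\mc R',\qquad\|\eta-D\phi\|_1\leq C\mc R' .
\]
Since $D$ is flat, both $d\eta$ and $[\om\wedge\eta]$ have norm $O(\mc R')$.

Impose the linear conditions $\bar\eta e=0$ and $\int_\T F\phi F^T=0$, together with those of Proposition \ref{propest} for $L^3$ in place of $L$. The third component of $\mc E$ then gives $\|\eta e\|\leq C\mc R'$. We have $d(F\phi F^T)=F(D\phi)F^T$ and $\|\eta\|_1\leq CL^2\|\Phi\|$. By Poincar\'e's inequality,
\[
\|\Phi\|\leq C\|\eta\|+C\mc R'\leq L^{C}\mc R'+CL^{-1}\|\Phi\| .
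\]
For large $L$ the last term is absorbed.
\endproof

\section{Non-existence for generic flat tori}\label{sec5}

\subsection{Two lemmata of real algebraic geometry}
Fix a surjective linear map $\pi$ from the space of symmetric $n\times n$ matrices to $\R^{2n}$. Such maps exist precisely when $n\geq3$.

\begin{lem}\label{lemloj}
For each $C\geq1$ there are $C',\theta>0$ with the following property. Let $\Om,H_1,\dots,H_{2n}$ be constant $\pp$-valued $1$-forms with $|\Om|\leq C$, $\det G(\Om)\geq1/C$ and $|H_j|\leq1$. If all the forms
\[
[\Om\wedge\Om],\qquad[\Om\wedge H_j],\qquad\langle\Om\wedge H_j\rangle,\qquad\langle H_j\wedge H_l\rangle
\]
have norm at most $\eps$, then $|\det(\pi\,dG_\Om(H_1),\dots,\pi\,dG_\Om(H_{2n}))|\leq C'\eps^\theta$.
\end{lem}

\proof
The \L ojasiewicz inequality \cite[Cor.\,2.6.7]{BCR98} states that if $g,h$ are continuous semialgebraic functions on a compact semialgebraic set, and $h$ vanishes wherever $g$ does, then $|h|\leq C'|g|^\theta$. It applies here by Lemma \ref{lemlin}.
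\endproof

\begin{lem}\label{lemsel}
Let $N,d\geq2$, and let $\mc Z\subseteq\R^N\times[-C,C]^{2n}$ be a compact set defined by at most four polynomial inequalities of degree at most $d$. Let $\mc G$ be its projection to $\R^{2n}$. There is a semialgebraic section $s\colon\mc G\to\mc Z$ such that, for every polynomial $h$ of degree at most $d$,
\[
\int_{\mc G}|\nabla(h\circ s)|\leq C'd^{N^{c}}\sup_{\mc Z}|h| .
\]
The constants $c$ and $C'$ depend only on $n$ and $C$.
\end{lem}

The gradient is taken pointwise, off a null set. The proof is given in Appendix \ref{appB}.

\subsection{Metrics of non-resonant frames}

\begin{thm}\label{thmain}
Let $n\geq3$, and let $\mc N_n$ be the set of all $G(r\bar\om)$, where $r>0$ and $F$ is an adapted non-resonant frame. Then $\pi(\mc N_n)$ has Lebesgue measure zero in $\R^{2n}$.
\end{thm}

\proof
For an integer $C\geq2$, let $\mc K$ be the set of closed frames such that
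\[
|\hat F(\nu)|\leq Ce^{-|\nu|/C}\ \text{ for all }\nu,\qquad\det G(\bar\om)\geq1/C,
\]
and such that Corollary \ref{corest} holds with the constant $C$. Each adapted non-resonant frame belongs to $\mc K$ for some $C$. So it is enough to prove that
\[
\mc A=\{\pi G(r\bar\om)\colon F\in\mc K,\ 1/C\leq r\leq C\}
\]
is a null set. From now on $L$ is a large integer, and all constants depend only on $n$, $\pi$ and $C$. A quantity is called {\it negligible} if it is $O(e^{-cL})$ for some such constant $c>0$.

\vskip1mm
{\bf Step 1: localization. }For $F\in\mc K$, let $F_L\in\mc H_L$ be its Fourier truncation. The difference $F-F_L$ is negligible in each Sobolev norm, and so is $\mc E(F_L)$. By Corollary \ref{corest} there is an orthogonal splitting $\mc H_L=\mc H'\oplus\mc H''$, with $1\leq\dim\mc H'=O(\log L)$, such that the restriction of $d\mc E_{F_L}$ to $\mc H''$ has a left inverse $Q$ of norm $L^{O(1)}$. We extend $Q$ by zero on the orthogonal complement of the image.

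Fix a power $\ell$ of $L$ which bounds the norms of $Q$, of $d\mc E_{F_L}$, of the quadratic part of $\mc E$ on $\mc H_L$, and of the inclusion of $\mc H_L$ in $C^1$. These bounds are to hold after complexification as well. Put $\delta=\ell^{-6}$.

Up to an error $\delta/100$ in $L^2$, an element of $\mc K$ is determined by $O((\log L)^n)$ bounded Fourier coefficients. Hence $\mc K$ is covered by
\begin{equation}\label{cover}
\exp\big(O((\log L)^{n+1})\big)
\end{equation}
balls of radius $\delta/2$ centered in $\mc K$. Fix one of them, with center $F$.

\vskip1mm
{\bf Step 2: a polynomial parametrization. }Let $u\in\mc H'_\C$ with $\|u\|\leq\delta$. The map
\[
w\longmapsto w-Q\,\mc E(F_L+u+w)
\]
sends the ball $\|w\|\leq\ell^{-3}$ of $\mc H''_\C$ into the ball of radius $6\ell^{-4}$, and its Lipschitz constant there is at most $4\ell^{-1}$. It therefore has a unique fixed point $w(u)$, which is holomorphic in $u$ and real for real $u$. Let $w_L$ be the Taylor polynomial of $w$ of degree $L$, and set
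\[
P(u)=F_L+u+w_L(u).
\]
By Cauchy's estimates, on the ball $\|u\|\leq\delta/2$ the difference $w-w_L$ is negligible, and $dP$ has norm $L^{O(1)}$. On this ball $P(u)-F$ is $O(\ell^{-2})$ in $C^1$.

Let $\widetilde F\in\mc K$ lie in the chosen ball, and write $\widetilde F_L=F_L+u+\tilde w$. Since $\mc E(\widetilde F_L)$ is negligible, the contraction moves $\tilde w$ by a negligible amount. So $\tilde w-w(u)$ is negligible, and $P(u)-\widetilde F$ is negligible in each Sobolev norm.

Consequently there is $\eps=e^{-cL}$ for which the following holds. Let $\mc Z$ be the set of $(u,r,v)\in\mc H'\times\R\times\R^{2n}$ such that
\[
\|u\|\leq\tfrac\delta2,\qquad\tfrac1C\leq r\leq C,\qquad\|\mc E(P(u))\|_2\leq\eps,\qquad|v-\pi G(r\bar\om_{P(u)})|\leq\eps .
\]
Then the projection $\mc G$ of $\mc Z$ to $\R^{2n}$ contains all the points of $\mc A$ which come from the chosen ball. We claim that $\mc G$ has measure at most $e^{-\sqrt L}$.

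\vskip1mm
{\bf Step 3: approximate deformations. }Suppose that the measure is larger. Lemma \ref{lemsel} applies with $N=O(\log L)$ and $d=O(L)$, so that $d^{N^c}=\exp((\log L)^{O(1)})$. Apply it to the coordinates of $(u,r)$, to those of $\eps^{-1}(v-\pi G(r\bar\om_{P(u)}))$, and to the $L^{O(1)}$ coordinates of $\eps^{-1}\mc E(P(u))$ in an orthonormal basis. All of these are uniformly bounded on $\mc Z$. The sum of the integrals of their gradients along the section is thus at most $e^{\sqrt L}$. At some point of $\mc G$, therefore, the section is differentiable and all these gradients are at most $e^{2\sqrt L}$.

At this point put $P=P(u)$, $\om=\om_P$ and $\Om=r\bar\om$. Let $\Phi_j,\eta_j,\dot r_j$ be the derivatives of $P,\om,r$ along the section with respect to $v_j$, and put $H_j=r\bar\eta_j+\dot r_j\bar\om$. All these derivatives have size at most $e^{3\sqrt L}$. The quantities $\mc E(P)$ and $d\mc E_P(\Phi_j)$ are negligible. Finally,
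\begin{equation}\label{ident}
\big(\pi\,dG_\Om(H_1),\dots,\pi\,dG_\Om(H_{2n})\big)-{\bf1}\quad\text{is negligible.}
\end{equation}

{\bf Step 4: the contradiction. }We repeat the proof of Lemma \ref{lemAB}, writing $\approx$ for equality up to a negligible error. All the functions involved are trigonometric polynomials of degree $O(L)$ and of size $e^{O(\sqrt L)}$. So the relation $\approx$ is preserved by differentiation, and by multiplication by any of them.

From $\mc E(P)\approx0$ we get $PP^T\approx{\bf1}$ and $dP\approx P\om$. Differentiating, we obtain $d\om\approx0$ and $[\om\wedge\om]\approx0$. Let $\phi_j$ be the skew-symmetric part of $P^T\Phi_j$. From $d\mc E_P(\Phi_j)\approx0$ we get $\Phi_j\approx P\phi_j$ and $\eta_j\approx d\phi_j+[\om,\phi_j]$. It follows that
\[
d\eta_j\approx0,\qquad[\om\wedge\eta_j]\approx0,\qquad\langle\eta_j\wedge\om\rangle\approx d\langle\phi_j,\om\rangle,\qquad\langle\eta_j\wedge\eta_l\rangle\approx d\langle\phi_j,\eta_l\rangle .
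\]
By the Hodge decomposition, each of $\om,\eta_j$ is the sum of its mean, an exact form, and a negligible form. Taking means, we conclude that all the forms listed in Lemma \ref{lemloj} are negligible.

Since $P$ is $C^1$-close to $F$, the norm $|\Om|$ is bounded above and $\det G(\Om)$ is bounded below. Apply Lemma \ref{lemloj} to the forms $e^{-3\sqrt L}H_j$. It shows that the determinant of $(\pi\,dG_\Om(H_j))_j$ is negligible. For large $L$ this contradicts \eqref{ident}, and the claim is proved.

\vskip1mm
By the claim and \eqref{cover}, the outer measure of $\mc A$ is at most $\exp(O((\log L)^{n+1})-\sqrt L)$. This tends to $0$ as $L\to\infty$.
\endproof

\begin{cor}\label{cormain}
Theorem \ref{th1} holds.
\end{cor}

\proof
The reducible metrics lie in countably many proper linear subspaces, so they form a null set. By Section \ref{seccan} and Theorem \ref{thsplit}, the set $\mc I_n^{\rm irr}$ of irreducible elements of $\mc I_n$ is contained in $\mc N_n$. It is then contained in $\pi^{-1}(\pi(\mc N_n))$, which is null by Theorem \ref{thmain}.

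The solutions of \eqref{main} with a fixed exponential bound on their Fourier coefficients, and with $G$ in a compact subset of $\mc P_n$, form a compact set. Hence $\mc I_n$ is $\sigma$-compact, and $\mc I_n^{\rm irr}$ is a Borel set. By the Marstrand--Mattila theorem \cite[Ch.\,9]{Mat95}, a Borel set of Hausdorff dimension greater than $2n$ projects onto a set of positive measure in almost every $2n$-dimensional subspace. Theorem \ref{thmain} holds for every $\pi$, so the dimension of $\mc I_n^{\rm irr}$ is at most $2n$.
\endproof

\noindent{\bf Open question: }Is Theorem \ref{th1} true for $C^\infty$ immersions?

\vskip1mm
Analyticity was used for the exponential accuracy of the truncations, and in Proposition \ref{propqm}(3). For a $C^\infty$ frame, a resonance relation might hold to all orders without being exact.

\appendix

\section{Proof of Proposition \ref{propqm}}\label{appA}

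We work in the gauge $\kappa$ and in canonical coordinates. Choose a constant vector $\xi_0$ such that the numbers $x_a(\xi_0)$ are pairwise distinct, and let $\der_0$ be the derivative along $\xi_0$. Fix $a$, and put $\mu_b=(x_b-x_a)(\xi_0)$ and $z=\sum_{b\neq a}z^b\eps_b$.

The matrix of $A$ in the basis $(\eps_b)$ has zero diagonal, since $\kk$ is orthogonal to $\ab$. The $\eps_a$-component of \eqref{eig} is therefore $\rho_a=(Az)^a$. The other components, evaluated on $\xi_0$, take the form
\begin{equation}\label{ric}
(\der_0+i\zeta\mu_b)\,z^b=N^b(z),\qquad b\neq a,
\end{equation}
where the $N^b$ are quadratic polynomials, independent of $\zeta$, with analytic coefficients on $\T$. Fix $\tau>0$ such that these coefficients are holomorphic and bounded on the complex strip of width $\tau$ around $\T$.

\vskip1mm
\noindent{\bf Existence. }Equation \eqref{ric} determines a formal solution recursively. On bounded holomorphic periodic functions on the strip, the operator $\der_0+i\zeta\mu_b$ is inverted by integration along a half-line parallel to $\xi_0$. The inverse has norm at most $|\mu_b\im\zeta|^{-1}$. For $C_0$ large, the contraction principle gives a solution of \eqref{ric} on $\Pi_\pm$. It is holomorphic in $\zeta$, and $\sup|z|\leq C/|\im\zeta|\leq1$ on the strip.

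We must check \eqref{eig} in the other directions. The vector-valued form $y=\nabla^\zeta r_a-(i\zeta x_a+\rho_a)r_a$ has no $\eps_a$-component, and $y(\xi_0)=0$. For any constant vector $\xi$, flatness gives
\[
\big(\nabla^\zeta_{\xi_0}-i\zeta x_a(\xi_0)-\rho_a(\xi_0)\big)\,y(\xi)=-d\rho_a(\xi_0,\xi)\,r_a .
\]
The $\eps_a$-component says that $d\rho_a(\xi_0,\xi)=-(A(\xi_0)y(\xi))^a$. The other components then express $(\der_0+i\zeta\mu_b)y(\xi)^b$ as a linear function of $y(\xi)$, whose coefficients are polynomials in $z$ and $A$. This forces $y=0$, both formally and for $C_0$ large. Points (1) and (2) follow.

\vskip1mm
\noindent{\bf Exactness of formal relations. }We use a number of iterations proportional to $|\zeta|$, as in A.\,Neishtadt's averaging method \cite{Nei84}. Write \eqref{ric} as
\[
z=\zeta^{-1}\Psi(z),\qquad\Psi(z)^b=\frac{N^b(z)-\der_0z^b}{i\mu_b}.
\]
Set $z_0=0$ and $z_{l+1}=\zeta^{-1}\Psi(z_l)$. Each $z_l$ is a polynomial in $\zeta^{-1}$, and it agrees with the formal solution modulo $\zeta^{-l-1}$.

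Fix $M\geq1$. For $l\leq M$, let $|\cdot|_l$ be the supremum norm on the strip of width $\tau(1-l/2M)$. By Cauchy's estimates there is a constant $C_1$ such that, if $l<M$ and $|z|_l,|z'|_l\leq1$, then
\[
|\Psi(z)|_{l+1}\leq C_1M,\qquad|\Psi(z)-\Psi(z')|_{l+1}\leq C_1M|z-z'|_l .
\]
Let $|\zeta|\geq2C_1M$. By induction $|z_M|_M\leq1$. If in addition $\zeta\in\Pi_\pm$, the solution $z$ constructed above satisfies $|z-z_M|_M\leq2^{-M}$.

Now assume the formal relation in (3). The function
\[
q(\zeta)=(x_a+x_b)\wedge(\La_a+\La_b)=(x_a+x_b)\wedge(\bar\rho_a+\bar\rho_b)
\]
is obtained by applying a bounded linear map to the two solutions $z$ with indices $a$ and $b$. Let $q_M$ be obtained in the same way from their $M$-th iterates. It is bounded on $|\zeta|\geq2C_1M$, uniformly in $M$, and it is $O(\zeta^{-M-1})$ by the formal relation. The Schwarz lemma gives $|q_M|\leq C2^{-M}$ for $|\zeta|\geq4C_1M$.

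Taking $M=\lfloor|\zeta|/4C_1\rfloor$, we obtain $|q(\zeta)|\leq Ce^{-c|\zeta|}$ on $\Pi_\pm$, with $c>0$. A non-zero bounded holomorphic function $q$ on a half-plane has $\int(1+|\zeta|^2)^{-1}\log|q|\,|d\zeta|>-\infty$ along lines parallel to the boundary \cite[Ch.\,III]{Koo88}. Hence $q=0$.\qed

\section{Proof of Lemma \ref{lemsel}}\label{appB}

Let $s(v)$ be the lexicographically least point of the compact fibre of $\mc Z$ over $v$. This map is semialgebraic, so it is $C^1$ off a null set.

Fix a line in $\R^{2n}$ parallel to a coordinate axis, and let $g$ be the restriction of $h\circ s$ to its intersection with $\mc G$. The graph of $g$ is a subset of $\R^2$. It is defined by a formula with two blocks of quantifiers, involving $O(N)$ variables and $O(N)$ polynomials of degree at most $d$.

We use effective quantifier elimination \cite[Th.\,14.16]{BPR06}. A formula with a fixed number of quantifier blocks, in $k$ variables and with $m$ polynomials of degree at most $d$, is equivalent to a quantifier-free formula in which the number and the degrees of the polynomials are at most $(md)^{k^{O(1)}}$.

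The graph of $g$ has empty interior. It therefore lies in the zero set of the product of the non-zero polynomials of the quantifier-free formula. This product has degree at most $d^{N^c}$. So all but finitely many values are taken by $g$ at most $d^{N^c}$ times. As $g$ is piecewise $C^1$, the change of variables formula gives
\[
\int|g'|\leq2\,d^{N^c}\sup_{\mc Z}|h| .
\]
Integrating over the parallel lines, and summing over the $2n$ directions, we obtain the lemma.\qed

\end{document}
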